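\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\upx}{\partial_{\underline{x}}}
\newcommand{\upy}{\partial_{\underline{y}}}
\newcommand{\wJ}{\widetilde{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The complete class of Clifford-Fourier transforms]{The complete class of Clifford-Fourier transforms and sharp bounds for their kernels}
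\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kernel of the Clifford-Fourier transform on $\mR^m$ satisfies a first order system of PDEs, of which De Bie, De Schepper and Sommen found $m-1$ particular solutions. We determine all solutions, with no assumption on their form. We then place the known kernels in a continuous family, given by one contour integral in every dimension, and prove sharp pointwise bounds for its members. In particular, the Clifford-Fourier kernel is $O((1+|\ux||\uy|)^{(m-2)/2})$ also for odd $m$, and the exponent is optimal. For the associated transforms we find the inverse in all dimensions and the exact range of $L_p$--$L_q$ boundedness. For the Clifford-Fourier transform itself we prove the inversion theorem on $L_1$ and determine all exponents for which Pitt's inequality holds.
\end{abstract}

\maketitle

\section{Introduction}

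Many Fourier transforms have been proposed for functions with values in a Clifford algebra. One that stays particularly close to the algebraic structure of Clifford analysis is the Clifford-Fourier transform $\cF_\pm$ of Brackx, De Schepper and Sommen \cite{BDS}. Its kernel on $\mR^m$ is
\[
K_\pm(\ux,\uy)=e^{\mp I\frac{\pi}{2}\Gamma_{\uy}}e^{-I\la\ux,\uy\ra},
\]
where $I$ is the complex unit and $\Gamma_{\uy}$ the angular Dirac operator. The spectrum can be read off from this definition. Most questions that go beyond $L_2$, however, depend on knowing how large the kernel is.

The calculus rules of the transform amount to the fact that $K=K_+$ solves
\begin{align}\label{system}
\begin{split}
\upy[K(\ux,\uy)]&=(-I)^m\,K(\ux,-\uy)^c\,\ux,\\
[K(\ux,\uy)]\upx&=(-I)^m\,\uy\,K(\ux,-\uy)^c,
\end{split}
\end{align}
with $c$ the complex conjugation. De Bie, De Schepper and Sommen \cite{DDS} discovered that this system has other solutions. Writing $s=\la\ux,\uy\ra$ and $t=|\ux\wedge\uy|$, they looked for solutions $f(s,t)+(\ux\wedge\uy)g(s,t)$ that are polynomial in $s$ of degree at most $m-2$. They found kernels $K^i_{+,m}$, $i=0,\dots,m-2$, bounded by $C(1+|\ux|)^i(1+|\uy|)^i$. By \cite[Theorem 6.3]{DDS}, the corresponding transforms $\cF^i_{+,m}$ are continuous on the Schwartz space, and for even $m$ the inverse of $\cF^i_{+,m}$ is $\cF^{m-2-i}_{+,m}$.

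Three things are missing from this picture. First, the solutions are found under an Ansatz. The later classification by De Bie, Oste and Van der Jeugt \cite{DOV} is likewise concerned with rotation invariant operators. Second, for odd $m$ the class of \cite{DDS} contains neither the inverses of its members nor the Clifford-Fourier transform. Third, the size of $K_\pm$ is understood only for even $m$. In that case De Bie and Xu \cite{DX} found a closed formula and the bound $C(1+|\ux|)^\lambda(1+|\uy|)^\lambda$, where $\lambda=(m-2)/2$. Very recently De Martino and Xu \cite{DMX} added, again for even $m$, the bound $C(\sin\theta)^{-\lambda}$, with $\theta$ the angle between $\ux$ and $\uy$, leaving its optimality aside. For odd $m$ there are integral representations in \cite{DX} and in the work of Constales, De Bie and Lian \cite{CDL}. Their integrands are exponentially large, and to our knowledge neither bound has been proved in odd dimension. This is why papers such as \cite{DM,DMX} assume that $m$ is even.

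Our aim is to settle all three points. We show that the solutions of \eqref{system} correspond bijectively to sequences of polynomials that are monogenic in both variables and obey an explicit growth condition (Theorem \ref{classification}). Among them we single out kernels $K^\nu_{\delta,a}$, depending on a real order $\nu\ge0$, a parity $\delta$ and a unimodular constant $a$. Those of \cite{DDS} arise when $\nu$ is an integer of parity $\delta$. In every dimension, the transform of order $\nu\in[0,m-2]$ is inverted by the conjugate of the kernel of order $m-2-\nu$ (Theorem \ref{inversion}). The central estimate is
\[
|K^\nu_{\delta,a}(\ux,\uy)|\le C\,\frac{(1+|s|+\sqrt t)^\nu}{(1+t)^{\lambda}},
\qquad
|K_\pm(\ux,\uy)|\le C\left(\frac{1+|s|+\sqrt t}{1+t}\right)^{\lambda}.
\]
For $\nu>0$ these inequalities can be reversed as soon as $s^2/(1+t)$ is large (Theorem \ref{bounds}). The second one contains the bounds of \cite{DX} and \cite{DMX}, extends them to odd $m$, and shows that their exponents are optimal.

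The estimate is precise enough to decide the mapping properties. The transform of order $\nu$ is bounded from $L_p$ to $L_q$ exactly when $q=p'$, $p\le2$ and $\nu\le(m-2)/p'$ (Theorem \ref{HY}); the case $p=q=2$ with $\nu$ an integer is in \cite[Theorem 6.4]{DDS}. Hence $\cF_\pm$ satisfies no Hausdorff-Young inequality with $p<2$ when $m\ge3$. It is nevertheless defined, and can be inverted, on unweighted $L_1$ (Theorem \ref{domain}), and we find the full range of its power weighted inequalities (Theorem \ref{Pitt}).

The material is arranged as follows. Section \ref{Prelim} fixes the notation. Section \ref{Series} solves the system by series. In section \ref{New} we construct the new kernels and estimate them, and section \ref{Properties} is devoted to the transforms.

\section{Preliminaries}\label{Prelim}

\subsection{Clifford analysis and special functions}
Throughout, $m\ge3$ and
\[
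\lambda=\frac{m-2}{2},\qquad \alpha=\frac{m-3}{2},\qquad \eps=(-I)^m .
\]
(For $m=2$ the kernel $K_\pm$ is an elementary bounded function.) Functions take values in the complex Clifford algebra with generators $e_1,\dots,e_m$ and relations $e_je_k+e_ke_j=-2\delta_{jk}$. The conjugation $c$ acts on the coefficients only, and $|\cdot|$ is the Hermitian norm of the coefficient vector. We write $\cS$ and $L_p$ for the Clifford-valued Schwartz and Lebesgue spaces, $(\cdot,\cdot)$ for the inner product of $L_2$, and $p'=p/(p-1)$. Theorems of scalar analysis are applied componentwise.

Put $\ux=\sum x_je_j$, $\upx=\sum e_j\partial_{x_j}$ and $\ux\wedge\uy=\frac12(\ux\uy-\uy\ux)$, so that $\ux^2=-|\ux|^2$ and $\upx^2=-\Delta$. We use the variables
\[
z=|\ux||\uy|,\qquad w=\cos\theta,\qquad s=\la\ux,\uy\ra=zw,\qquad t=|\ux\wedge\uy|=z\sin\theta .
\]

The following facts are standard, see \cite{DSS}. Let $\cM_k$ be the space of homogeneous polynomials $M$ of degree $k$ with $\upy M=0$. Then $\upy(\uy M)=-(2k+m)M$, and the harmonics of degree $k$ form the space $\cM_k\oplus\uy\cM_{k-1}$. The operator $\Gamma_{\uy}=-\uy\wedge\upy$ equals $-k$ on $\cM_k$ and $k+m-1$ on $\uy\cM_k$. Let $P_k$ and $Q_k$ be the orthogonal projections of $L_2(\mS^{m-1})$ onto these two eigenspaces. We let them act in the variable $\uy$, on each sphere centered at the origin. They preserve smoothness. They commute with $c$, with $\uy\mapsto-\uy$, with radial factors and with multiplication by constants from the right. Since $\uy$ and $\upy$ anticommute with $\Gamma_{\uy}-(m-1)/2$,
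\begin{equation}\label{swap}
\uy P_k=Q_k\uy,\quad \uy Q_k=P_k\uy,\quad \upy P_k=Q_k\upy,\quad \upy Q_k=P_k\upy .
\end{equation}
Comparing the maximum of a spherical harmonic with its $L_2$ norm gives
\begin{equation}\label{projbound}
\max_{\mS^{m-1}}\,(|P_kf|+|Q_kf|)\le C(1+k)^m\max_{\mS^{m-1}}|f| .
\end{equation}

If $\{M_k^{(\ell)}\}$ is an orthonormal basis of $\cM_k$, the functions
\begin{align*}
\psi_{2j,k,\ell}&=L_j^{\lambda+k}(|\ux|^2)\,M_k^{(\ell)}(\ux)\,e^{-|\ux|^2/2},\\
\psi_{2j+1,k,\ell}&=L_j^{\lambda+k+1}(|\ux|^2)\,\ux M_k^{(\ell)}(\ux)\,e^{-|\ux|^2/2}
\end{align*}
form an orthogonal basis of $L_2$. On $\psi_{j,k,\ell}$ the classical Fourier transform $\cF$ acts as $(-I)^{j+k}$, and $|\ux|^2-\Delta$ acts as $2(j+k)+m$.

For Bessel functions we refer to \cite{W}. The even entire function $\wJ_\mu(\zeta)=\zeta^{-\mu}J_\mu(\zeta)$, $\mu\ge0$, satisfies
\begin{gather}
\wJ_\mu'=-\zeta\wJ_{\mu+1},\qquad \wJ_\mu=2(\mu+1)\wJ_{\mu+1}-\zeta^2\wJ_{\mu+2},\label{Jrec}\\
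|\wJ_\mu(\zeta)|\le C_\mu(1+|\zeta|)^{-\mu-1/2}e^{|\im\zeta|}.\label{Jbound}
\end{gather}
For $r\ge0$, Hankel's asymptotic expansion allows us to write
\begin{equation}\label{Jsplit}
\wJ_\mu(r)=\sum_\pm e^{\pm Ir}h_\pm(r),\qquad |h_\pm(r)|+(1+r)|h_\pm'(r)|\le C_\mu(1+r)^{-\mu-1/2}.
\end{equation}
As $J_\mu$ and $J_{\mu+1}$ have no common positive zero, the same expansion gives
\begin{equation}\label{Jlower}
\wJ_\mu(r)^2+r^2\wJ_{\mu+1}(r)^2\ge c_\mu(1+r)^{-2\mu-1},\qquad c_\mu>0.
\end{equation}
Finally, $|J_\mu(r)|\le\min\{1,(r/2)^\mu/\Gamma(\mu+1)\}$. Splitting the following sum at $k=3z$, we obtain for $N\ge0$
\begin{equation}\label{Jsum}
\sum_{k\ge0}(1+k)^Nz^{-\lambda}|J_{k+\lambda}(z)|\le C_N(1+z)^{N+1}.
\end{equation}

\subsection{The Clifford-Fourier transform}
To a kernel $K$ we attach the transform
\[
T_Kf(\uy)=(2\pi)^{-m/2}\int_{\mR^m}K(\ux,\uy)f(\ux)\,dV(\ux).
\]
The plane wave has the expansion $e^{-I\la\ux,\uy\ra}=\sum_n(-I)^nE_n$, where
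\[
E_n=2^\lambda\Gamma(\lambda)(n+\lambda)\,z^{-\lambda}J_{n+\lambda}(z)\,C_n^\lambda(w).
\]
As in \cite{DX}, we split its terms into monogenic components and put
\[
U_k=P_kE_k=I^kP_ke^{-I\la\ux,\uy\ra},\qquad V_k=Q_kE_{k+1}=I^{k+1}Q_ke^{-I\la\ux,\uy\ra},
\]
with $U_{-1}=V_{-1}=0$. These functions have real coefficients, and $E_n=U_n+V_{n-1}$. Applying \eqref{swap} to the derivatives of the plane wave yields
\begin{equation}\label{UV}
\upy U_k=-V_k\ux,\quad \upy V_k=U_k\ux,\quad U_k\upx=-\uy V_k,\quad V_k\upx=\uy U_k .
\end{equation}
From the eigenvalues of $\Gamma_{\uy}$ we get
\begin{equation}\label{Kplus}
K_+=\sum_{k\ge0}\bigl(U_k+(-1)^k\eps V_k\bigr),\qquad K_-(\ux,\uy)=K_+(\ux,-\uy)^c .
\end{equation}
By the second formula, it suffices to treat $\cF_+=T_{K_+}$.

\section{Series approach}\label{Series}

\subsection{All solutions of the Clifford-Fourier system}
Let $\cZ_k$ be the space of polynomials $Z(\ux,\uy)$ that are homogeneous of degree $k$ in each variable and satisfy $\upy Z=0=Z\upx$. Let $\|Z\|$ be the maximum of $|Z|$ for $|\ux|=|\uy|=1$, and put
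\[
K[Z]=\wJ_{k+\lambda}(z)\,Z-(-1)^k\eps\,\wJ_{k+\lambda+1}(z)\,\uy Z^c\ux .
\]

\begin{theorem}\label{classification}
A distribution $K$ on $\mR^m\times\mR^m$ solves \eqref{system} if and only if
\[
K=\sum_{k\ge0}K[Z_k],\qquad Z_k\in\cZ_k,\qquad \lim_{k\to\infty}\bigl(\|Z_k\|/k!\bigr)^{1/k}=0 .
\]
The $Z_k$ are unique, the series converges locally uniformly, and $K$ is real analytic. Moreover, $K$ has polynomial growth if and only if the sequence $\|Z_k\|$ has.
\end{theorem}

\begin{proof}
Write $K^\#(\ux,\uy)=K(\ux,-\uy)^c$. For $Z\in\cZ_k$ let $U[Z]=\wJ_{k+\lambda}(z)Z$ and $V[Z]=-\wJ_{k+\lambda+1}(z)\uy Z\ux$. We have
\[
\upy\wJ_\mu(z)=-|\ux|^2\wJ_{\mu+1}(z)\uy,\qquad \upy(\uy Z)=-2(k+\lambda+1)Z,
\]
together with the mirror images of these formulas in $\ux$. By \eqref{Jrec}, the pair $U[Z]$, $V[Z]$ therefore satisfies the four relations \eqref{UV}. Since $U[Z]^\#=(-1)^kU[Z^c]$ and $V[Z]^\#=(-1)^{k+1}V[Z^c]$, the function $K[Z]=U[Z]+(-1)^k\eps V[Z^c]$ solves \eqref{system}. Furthermore,
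\[
|K[Z]|\le C\|Z\|\,z^{-\lambda}\bigl(|J_{k+\lambda}(z)|+|J_{k+\lambda+1}(z)|\bigr).
\]
Under the stated growth condition the series thus converges locally uniformly, and its sum is a solution. If $\|Z_k\|$ grows polynomially, so does $K$, by \eqref{Jsum}.

Conversely, let $K$ be a solution. Applying each equation twice gives $\Delta_{\uy}K=-|\ux|^2K$ and $\Delta_{\ux}K=-|\uy|^2K$. The sum of these is an elliptic equation with analytic coefficients, so $K$ is real analytic. By \eqref{swap}, the projection $\Pi_k=P_k+Q_k$ maps solutions to solutions, and $K=\sum_k\Pi_kK$.

Let $L\ne0$ be any solution with $\Pi_kL=L$, and let $L_{p,q}$ be the part of its Taylor series of degree $p$ in $\ux$ and $q$ in $\uy$. The system reads
\begin{equation}\label{Taylor}
\upy L_{p+1,q+1}=(-1)^q\eps\,L_{p,q}^c\,\ux,\qquad L_{p+1,q+1}\upx=(-1)^q\eps\,\uy\,L_{p,q}^c ,
\end{equation}
where terms with a negative index are zero. Choose $Z=L_{p,q}\ne0$ with $p+q$ minimal. Then $L_{p-1,q-1}=0$, so $\upy Z=0=Z\upx$. As $\Pi_kZ=Z$, this forces $q=k$. Now apply $\upx$ from the right to the first equation in \eqref{Taylor}, and $\upy$ from the left to the second. The left-hand sides agree, whence $(2p+m)Z^c=(2q+m)Z^c$ and $p=q$. We conclude that $L_{k,k}$ is a nonzero element of $\cZ_k$.

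Choose $Z_k\in\cZ_k$ such that $\Pi_kK-K[Z_k]$ has no Taylor term of bidegree $(k,k)$. This difference is a solution fixed by $\Pi_k$, so it vanishes by the previous paragraph. In particular $P_kK=\wJ_{k+\lambda}(z)Z_k$, which proves uniqueness. By \eqref{projbound},
\[
z^{-\lambda}|J_{k+\lambda}(z)|\,\|Z_k\|\le C(1+k)^m\max_{|\ux|=|\uy|=\sqrt z}|K| .
\]
For fixed $z$ we have $J_{k+\lambda}(z)\sim(z/2)^{k+\lambda}/\Gamma(k+\lambda+1)$ as $k\to\infty$. Hence $\limsup(\|Z_k\|/k!)^{1/k}\le2/z$ for every $z>0$. If $K$ grows polynomially, take instead $z=k+\lambda$ and use that $\mu^{1/3}J_\mu(\mu)$ has a positive limit \cite[\S8.2]{W}.
\end{proof}

\subsection{Eigenvalues}
For rotation invariant kernels the next statement describes the transform. The eigenvalue computation is that of \cite[Section 3]{DDS}, written in terms of $U_k$ and $V_k$; see also \cite{DOV}.

\begin{proposition}\label{multiplier}
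Let $\omega_k,\omega_k'\in\mC$ grow at most polynomially and let $K=\sum_k(\omega_kU_k+\omega_k'V_k)$. Then $T_K$ is continuous on $\cS$, its formal adjoint is $T_{K^c}$, and
\[
T_K\psi_{2j,k,\ell}=(-1)^j\omega_k\psi_{2j,k,\ell},\qquad T_K\psi_{2j+1,k,\ell}=(-1)^j\omega_k'\psi_{2j+1,k,\ell}.
\]
If $\omega_k'=(-1)^k\eps\,\omega_k^c$ for all $k$, then $K$ solves \eqref{system}.
\end{proposition}

\begin{proof}
By \eqref{projbound} and \eqref{Jsum}, the series converges locally uniformly and its partial sums are bounded by a fixed power of $1+z$. For $f\in\cS$, dominated convergence gives
\begin{equation}\label{factor}
T_Kf=\sum_k\bigl(I^k\omega_kP_k+I^{k+1}\omega_k'Q_k\bigr)\cF f .
\end{equation}
This operator is diagonal in the basis $\{\psi_{j,k,\ell}\}$, with the stated eigenvalues, which also identifies its adjoint. It is continuous on $\cS$ because the eigenvalues grow polynomially and the norms $\|(|\ux|^2-\Delta)^Nf\|_2$ define the topology of $\cS$. The last assertion follows from \eqref{UV}.
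\end{proof}

In particular, $\cF_+$ is unitary on $L_2$ and its inverse has the kernel $K_+^c$. The proposition also shows that already the polynomially bounded solutions of \eqref{system} form an infinite dimensional space.

\section{New Clifford-Fourier transforms: arbitrary dimension}\label{New}

\subsection{A contour integral and its series expansion}
For $\mu\ge0$, $t\ge0$ and $|u|\le1$ put
\[
A_\mu(u,t)=(1-u^2)^\mu\,\wJ_\mu\bigl(t\sqrt{1-u^2}\bigr).
\]
Let $\cL_r$, $0<r<1$, be the path from $-1$ to $1$ that follows the real axis, except that it passes below the origin along the semicircle $|u|=r$. For $\re\nu>-1$ define, with principal branches,
\begin{equation}\label{G}
G^\nu_\mu(s,t)=\frac{\Gamma(\nu+1)}{\sqrt{2\pi}}\int_{\cL_r}(Iu)^{-\nu-1}e^{Isu}A_\mu(u,t)\,du .
\end{equation}
This is independent of $r$ and holomorphic in $\nu$. We also need the numbers
\[
\rho_\nu(n)=2^{\nu-\lambda}\,\frac{\Gamma\bigl(\frac{n+1+\nu}{2}\bigr)}{\Gamma\bigl(\frac{n+m-1-\nu}{2}\bigr)} .
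\]
They satisfy $\rho_\nu(n)\sim n^{\nu-\lambda}$ as $n\to\infty$, and
\begin{equation}\label{rho}
\rho_\nu\,\rho_{m-2-\nu}=1\quad(0\le\nu\le m-2),\qquad \rho_\lambda=1,\qquad |\rho_\nu|=1\quad(\re\nu=\lambda).
\end{equation}
Up to normalization, these are the multipliers of the generalized cosine transforms on the sphere, and the first identity is the classical inversion rule for those transforms, see \cite{R}. This observation is what suggests \eqref{G}.

\begin{proposition}\label{expansion}
For $\re\nu>-1$ one has $G^\nu_\alpha(s,t)=\sum_{n\ge0}\rho_\nu(n)E_n$.
\end{proposition}

\begin{proof}
Both sides are holomorphic in $\nu$, so we may assume $-1<\nu<0$. We use three classical formulas \cite[\S\S12.14, 11.4, 13.24]{W}:
\begin{gather*}
\int_{-1}^1e^{Isu}A_\alpha(u,t)\,du=\sqrt{2\pi}\,\wJ_\lambda\bigl(\sqrt{s^2+t^2}\bigr),\\
\wJ_\lambda\bigl(\sqrt{z^2+v^2-2zvw}\bigr)=\sum_{n\ge0}E_n\,v^{-\lambda}J_{n+\lambda}(v),\\
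\int_0^\infty v^{\nu-\lambda}J_{n+\lambda}(v)\,dv=\rho_\nu(n).
\end{gather*}
Let $r\to0$ in \eqref{G}, and write $\Gamma(\nu+1)(Iu)^{-\nu-1}$ as the limit of $\int_0^\infty v^\nu e^{-(\kappa+Iu)v}dv$ for $\kappa\downarrow0$. The first formula and dominated convergence give
\[
G^\nu_\alpha(s,t)=\int_0^\infty v^\nu\,\wJ_\lambda\bigl(\sqrt{(s-v)^2+t^2}\bigr)\,dv .
\]
For fixed $z$, this integral converges absolutely and uniformly in $w$, by \eqref{Jbound} and $\lambda\ge1/2$. We may therefore compute its Gegenbauer coefficients in $w$ under the integral sign. As $(s-v)^2+t^2=z^2+v^2-2zvw$, the other two formulas show that the $n$th term of the expansion is $\rho_\nu(n)E_n$. Two continuous functions of $w$ with the same Gegenbauer coefficients coincide.
\end{proof}

\subsection{Parabivector-valued solutions and their eigenvalues}
Put $\cD K=(\upy K)\ux^{-1}$. By \eqref{UV},
\begin{equation}\label{DE}
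\cD E_n=U_{n-1}-V_n .
\end{equation}
For a scalar function $h(s,t)$, the formulas $\upy s=\ux$ and $\upy t=t^{-1}(\ux\wedge\uy)\ux$ give $\cD h=\partial_sh+(\ux\wedge\uy)\,t^{-1}\partial_th$. Moreover $t^{-1}\partial_tA_\mu=-A_{\mu+1}$ by \eqref{Jrec}.

For $\delta\in\{0,1\}$ and $a\in\mC$ with $|a|=1$, put $b=(-1)^{\delta+1}\eps a^c$ and define
\begin{align}
H^\nu_{\delta,\mu}(s,t)&=\tfrac12\bigl(G^\nu_\mu(s,t)+(-1)^\delta G^\nu_\mu(-s,t)\bigr),\notag\\
K^\nu_{\delta,a}&=(a+b\cD)H^\nu_{\delta,\alpha}=aH^\nu_{\delta,\alpha}+b\,\partial_sH^\nu_{\delta,\alpha}-b\,(\ux\wedge\uy)\,H^\nu_{\delta,\alpha+1}.\label{Knu}
\end{align}
We denote the corresponding transform by $\cF^\nu_{\delta,a}$.

\begin{theorem}\label{eigen}
Let $\re\nu>-1$. Then $K^\nu_{\delta,a}=\sum_k(\omega_kU_k+\omega_k'V_k)$ with
\begin{equation}\label{omega}
(\omega_k,\omega_k')=\begin{cases}\rho_\nu(k)\,(a,-b),&k\equiv\delta\pmod2,\\ \rho_\nu(k+1)\,(b,a),&k\not\equiv\delta\pmod2.\end{cases}
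\end{equation}
For real $\nu$ this kernel solves \eqref{system}. In every dimension $m\ge3$, the Clifford-Fourier kernel is
\begin{equation}\label{CFformula}
K_+=F_\alpha+\partial_sF_\alpha-(\ux\wedge\uy)F_{\alpha+1},\qquad F_\mu=\tfrac12\bigl(G^\lambda_\mu(s,t)-\eps\,G^\lambda_\mu(-s,t)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{expansion}, $H^\nu_{\delta,\alpha}$ is the sum of $\rho_\nu(n)(U_n+V_{n-1})$ over $n\equiv\delta$. With \eqref{DE} this gives \eqref{omega}. For real $\nu$, the choice of $b$ ensures that $\omega_k'=(-1)^k\eps\,\omega_k^c$, so Proposition \ref{multiplier} applies.

Similarly $F_\alpha=\sum_n\gamma_nE_n$ with $\gamma_n=\frac12(1-(-1)^n\eps)$. In $(1+\cD)F_\alpha$ the coefficient of $U_k$ is $\gamma_k+\gamma_{k+1}=1$, and that of $V_k$ is $\gamma_{k+1}-\gamma_k=(-1)^k\eps$. Comparison with \eqref{Kplus} proves \eqref{CFformula}.
\end{proof}

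\begin{remark}\label{old}
Let $\nu=i$ be a nonnegative integer with $i\equiv\delta$. The two integrals in $H^i_{\delta,\mu}$ then combine into a loop around $u=0$. Lommel's expansion $A_\mu(u,t)=\sum_\ell(-u^2/2)^\ell\,\wJ_{\mu-\ell}(t)/\ell!$ \cite[\S5.22]{W} gives the residue, and
\[
H^i_{\delta,\mu}=\sqrt{\frac\pi2}\sum_{0\le\ell\le i/2}\frac{i!}{2^\ell\,\ell!\,(i-2\ell)!}\,s^{i-2\ell}\,\wJ_{\mu-\ell}(t).
\]
Thus $K^i_{\delta,a}$ is the kernel $K^i_{+,m}$ of \cite{DDS}. For even $m$ one takes $a=(-1)^{m/2+i}$. For odd $m$ the identification holds up to a positive factor, and the choice of $a$ corresponds to the free complex constant in \cite{DDS}.
\end{remark}

\subsection{Bounds for the kernels}
Put $R=1+|s|+\sqrt t$ and $s_+=\max(s,0)$. The idea is to let the radius of the semicircle in \eqref{G} be of order $1/R$.

\begin{lemma}\label{Glemma}
Let $\mu\ge0$ and $W=(1+t)^{-\mu-1/2}$.

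\emph{(a)} If $\re\nu\ge0$, there is a constant $C$, depending only on $\mu$ and $\re\nu$, such that
\[
|G^\nu_\mu|+|\partial_sG^\nu_\mu|\le Ce^{2|\im\nu|}R^{\re\nu}\,W .
\]

\emph{(b)} If $\nu>0$ and $s^2/(1+t)\to\infty$, then
\[
G^\nu_\mu=\sqrt{2\pi}\,s_+^\nu\,\wJ_\mu(t)+o(|s|^\nu W),\qquad \partial_sG^\nu_\mu=o(|s|^\nu W).
\]
\end{lemma}

\begin{proof}
For $-1<u<1$ we have $1+t\sqrt{1-u^2}\ge(1+t)\sqrt{1-u^2}$, so \eqref{Jbound} gives
\begin{equation}\label{Areal}
|A_\mu(u,t)|\le C(1-u^2)^{-1/4}\,W .
\end{equation}
For complex $u$ with $|u|\le1/2$ and $t|u|^2\le1$ we have $|t\sqrt{1-u^2}-t|\le t|u|^2\le1$. By \eqref{Jrec} and \eqref{Jbound}, such $u$ satisfy
\begin{equation}\label{Acomplex}
|A_\mu(u,t)|\le CW,\qquad |A_\mu(u,t)-\wJ_\mu(t)|\le C(1+t)|u|^2\,W .
\end{equation}

(a) Write $\sigma=\re\nu$ and take $r=1/(2R)$. We have $|\Gamma(\nu+1)|\le\Gamma(\sigma+1)$, and on the path $|(Iu)^{-\nu-1}|\le e^{\pi|\im\nu|/2}|u|^{-\sigma-1}$. We suppress the exponential factor from now on. On the semicircle, $|su|\le1/2$ and \eqref{Acomplex} applies, so its contribution to $G^\nu_\mu$ is $O(R^\sigma W)$. By \eqref{Areal}, the two segments contribute at most
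\[
CW\int_r^1u^{-\sigma-1}(1-u^2)^{-1/4}\,du,
\]
which is $O(R^\sigma W)$ if $\sigma>0$. In $\partial_sG^\nu_\mu$ the integrand has an extra factor $Iu$. With $\sigma_0=\min(\sigma,1/2)$ we have $|u|^{-\sigma}\le r^{\sigma_0-\sigma}|u|^{-\sigma_0}$ on $\cL_r$. Hence, for all $\sigma\ge0$,
\begin{equation}\label{ds}
|\partial_sG^\nu_\mu|\le CR^{\sigma-\sigma_0}W .
\end{equation}

It remains to bound, for $\sigma=0$, the contribution of the real points with $r\le|u|\le1/2$ to $G^\nu_\mu$. Insert \eqref{Jsplit}. We obtain integrals of $e^{I\phi}g$, where
\[
\phi(u)=su\pm t\sqrt{1-u^2},\qquad g(u)=(Iu)^{-\nu-1}(1-u^2)^\mu\,h_\pm\bigl(t\sqrt{1-u^2}\bigr).
\]
Let $d=2^jr\le1/2$ with $j\ge0$. We claim that for each interval $\Lambda$ on which $d\le|u|\le\min(2d,1/2)$,
\begin{equation}\label{vdC}
\Bigl|\int_\Lambda e^{I\phi(u)}du\Bigr|\le C(d/R)^{1/2}.
\end{equation}
This is trivial if $dR\le4$. Assume $dR>4$, so that $R>8$ and $|s|+\sqrt t\ge7R/8$. If $td\ge R/16$, then $|\phi''|\ge t\ge R/(16d)$, and \eqref{vdC} is van der Corput's second derivative test \cite[Ch.~VIII, \S1.2]{S93}. If $td<R/16$, then $t<R^2/64$ and so $|s|\ge3R/4$. In this case $\phi'$ is monotone and $|\phi'|\ge|s|-4td\ge R/2$. The first derivative test gives the bound $C/R\le C(d/R)^{1/2}$, which proves the claim.

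On $\Lambda$ we have $|g|+d|g'|\le C(1+|\nu|)W/d$. After an integration by parts, \eqref{vdC} shows that the $j$th dyadic piece contributes at most $C(1+|\nu|)2^{-j/2}W$. Summing over $j$ completes the proof of (a).

(b) Here $|s|\to\infty$ and $R\sim|s|$, so the second assertion follows from \eqref{ds}. For the first, take $r=1/|s|$ and substitute $u=v/|s|$. With $\pm$ the sign of $s$,
\[
|s|^{-\nu}G^\nu_\mu=\frac{\Gamma(\nu+1)}{\sqrt{2\pi}}\int_{|s|\cL_r}(Iv)^{-\nu-1}e^{\pm Iv}A_\mu(v/|s|,t)\,dv .
\]
The part with $|v|\ge|s|/2$ is $O(|s|^{-\nu}W)$ by \eqref{Areal}. On the rest of the path, $W^{-1}(A_\mu(v/|s|,t)-\wJ_\mu(t))$ is bounded, and it tends to $0$ for each fixed $v$, by \eqref{Areal} and \eqref{Acomplex}. Since $|v|^{-\nu-1}$ is integrable along the infinite path, dominated convergence lets us replace $A_\mu$ by $\wJ_\mu(t)$ and extend the path to infinity, with an error $o(W)$. By Hankel's formula, $\int(Iv)^{-\nu-1}e^{\pm Iv}dv$ equals $2\pi/\Gamma(\nu+1)$ for the upper sign and $0$ for the lower one.
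\end{proof}

From now on, a \emph{kernel of order} $\nu\ge0$ means one of the kernels $K^\nu_{\delta,a}$, or the kernel $K_+$ if $\nu=\lambda$. The same term is used for the transforms.

\begin{theorem}\label{bounds}
Let $m\ge3$ and let $K$ be a kernel of order $\nu\ge0$. Then for all $\ux,\uy$
\begin{equation}\label{upper}
|K(\ux,\uy)|\le C\,\frac{(1+|s|+\sqrt t)^\nu}{(1+t)^\lambda}.
\end{equation}
If $\nu>0$ and $s^2/(1+t)\to\infty$, then
\begin{equation}\label{asymp}
K=\sqrt{\frac\pi2}\,|s|^\nu\Bigl(a_\pm\wJ_\alpha(t)-b_\pm(\ux\wedge\uy)\wJ_{\alpha+1}(t)+o\bigl((1+t)^{-\lambda}\bigr)\Bigr),
\end{equation}
where $\pm$ is the sign of $s$ and $a_\pm,b_\pm$ are constants of modulus $1$. Consequently, for $\nu>0$ there is an $M$ such that the reverse of \eqref{upper} holds, with another positive constant, whenever $s^2\ge M(1+t)$.
\end{theorem}

\begin{proof}
For scalars $f$ and $g$ one has $|f+(\ux\wedge\uy)g|^2=|f|^2+t^2|g|^2$. Apply Lemma \ref{Glemma} to \eqref{Knu} and \eqref{CFformula}, with $\mu=\alpha$ and $\mu=\alpha+1$. Since $\alpha+1/2=\lambda$, this gives \eqref{upper} and \eqref{asymp}. The constants are $(a_\pm,b_\pm)=(\pm1)^\delta(a,b)$ for $K^\nu_{\delta,a}$, and $a_+=b_+=1$, $a_-=b_-=-\eps$ for $K_+$. The lower bound follows from \eqref{asymp} and \eqref{Jlower}.
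\end{proof}

Since $R\le C(1+z)$ and $1+t\ge(1+z)\sin\theta$, we obtain in particular
\begin{equation}\label{simple}
|K|\le C(1+z)^\nu,\qquad |K|\le C(1+z)^{\nu-\lambda}(\sin\theta)^{-\lambda}.
\end{equation}
For $\nu>0$ the first bound is attained, up to a constant, when $t=0$ and $z$ is large. Likewise, for some $c_0>0$,
\begin{equation}\label{sector}
|K|\ge c_0z^{\nu-\lambda}\qquad\text{if }\pi/6\le\theta\le\pi/3\text{ and $z$ is large}.
\end{equation}

\begin{remark}
For a fixed angle $\theta\in(0,\pi/2)$ and all large $z$, the theorem shows that $|K_+|$ is comparable to $(\cot\theta)^\lambda$, with constants independent of $\theta$. So the exponent in the angular estimate of \cite{DMX} cannot be lowered. The lower bound cannot hold for all $s$: if $m=4$ and $s=0$, then $K_+=t^{-1}\sin t$.
\end{remark}

\section{Properties of the new Fourier transforms}\label{Properties}

We begin with the inversion on the Schwartz space.

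\begin{theorem}\label{inversion}
Let $m\ge3$ be even or odd. For $\nu\ge0$ the transform $\cF^\nu_{\delta,a}$ is continuous on $\cS$. For $0\le\nu\le m-2$ it is an automorphism of $\cS$, and its inverse is the integral transform with kernel $(K^{m-2-\nu}_{\delta,a})^c$.
\end{theorem}

\begin{proof}
Both transforms are continuous by Proposition \ref{multiplier}. By \eqref{omega}, \eqref{rho} and $|a|=|b|=1$, their eigenvalues on each $\psi_{j,k,\ell}$ are reciprocal. These functions span a dense subspace of $\cS$.
\end{proof}

For even $m$ and the kernels of Remark \ref{old}, which are then real, this is \cite[Theorem 6.3]{DDS}. For odd $m$ the integers $i$ and $m-2-i$ have opposite parity, while $\delta$ stays the same. This explains why the inverse of $\cF^i_{+,m}$ was not found among the finite sums of Remark \ref{old}.

Next we determine the domain. Let $B_\gamma$ be the space of functions with $\int(1+|\ux|)^\gamma|f|\,dV<\infty$. In \cite{DDS} the transform of order $\nu$ is defined on $B_\nu$, where by \eqref{simple} the integral converges for every $\uy$. If one asks for convergence almost everywhere, $\lambda$ powers of the weight can be dropped.

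\begin{theorem}\label{domain}
Let $K$ be a kernel of order $\nu\ge0$ and $T=T_K$.

\emph{(a)} For $f\in B_{\nu-\lambda}$, the function $\uy\mapsto\int|K(\ux,\uy)||f(\ux)|\,dV(\ux)$ is locally integrable. In particular, $Tf$ is defined almost everywhere.

\emph{(b)} If $\nu>0$, no other locally integrable $f$ has this property.

\emph{(c)} If $\nu\le m-2$, $f\in B_{\nu-\lambda}$ and $Tf\in B_{\lambda-\nu}$, then $f=T^{-1}(Tf)$ almost everywhere, with $T^{-1}$ given by its integral.

In particular, $\cF_\pm$ is defined on all of $L_1$, and the inversion formula holds whenever $f$ and $\cF_\pm f$ belong to $L_1$.
\end{theorem}

\begin{proof}
The function $(\sin\theta)^{-\lambda}$ is integrable on $\mS^{m-1}$, and
\[
\min(1,|\uy|)(1+|\ux|)\le1+z\le(1+|\uy|)(1+|\ux|).
\]
As $\nu-\lambda>-m$, the second bound in \eqref{simple} gives
\begin{equation}\label{Schur}
\int_{\mR^m}|K(\ux,\uy)|(1+|\uy|)^{-m-\nu-1}dV(\uy)\le C(1+|\ux|)^{\nu-\lambda},
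\end{equation}
which proves (a). For large $|\ux|$, \eqref{sector} shows that the integral of $|K|$ over $1\le|\uy|\le2$ is at least a constant times $|\ux|^{\nu-\lambda}$. This proves (b).

For (c), let $\varphi\in\cS$. The identity $(Tf,\varphi)=(f,T^*\varphi)$ holds for $f\in\cS$. By \eqref{Schur} and density it extends to $f\in B_{\nu-\lambda}$. The same argument applies to $S=T^{-1}$ on $B_{\lambda-\nu}$, because its kernel is the conjugate of a kernel of order $m-2-\nu$. Therefore $(STf,\varphi)=(f,T^*S^*\varphi)=(f,\varphi)$.
\end{proof}

We turn to inequalities of the form
\begin{equation}\label{weighted}
\bigl\||\uy|^{-\gamma}Tf\bigr\|_q\le C\bigl\||\ux|^\beta f\bigr\|_p,\qquad f\in C_c^\infty(\mR^m\setminus\{0\}).
\end{equation}

\begin{lemma}\label{necessary}
Let $1\le p,q\le\infty$. If a transform $T$ of order $\nu\ge0$ satisfies \eqref{weighted}, then $\beta-\gamma=m(1/p'-1/q)$. If $\nu>0$, then also
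\[
\beta+\gamma\ge2\nu-(m-2)\Bigl(\frac1{p'}+\frac1q\Bigr).
\]
\end{lemma}

\begin{proof}
The equality follows by dilation, since $K(r\ux,\uy/r)=K(\ux,\uy)$. For large $N$ consider the tube
\[
\Omega=\{N\le x_1\le2N,\ x_2^2+\dots+x_m^2\le(8N)^{-2}\},
\]
whose volume $|\Omega|$ is a constant times $N^{2-m}$. Choose a smooth $f$ supported in $\Omega$, with $0\le f\le1$ and $\int f\,dV\ge|\Omega|/2$. For $\ux,\uy\in\Omega$ we have $s\ge N^2-1$ and $t\le1$. As $\wJ_\alpha>0$ on $[0,1]$, the scalar part of \eqref{asymp} shows that $|Tf|\ge c_1N^{2\nu}|\Omega|$ on $\Omega$, with $c_1>0$. Then \eqref{weighted} forces $N^{2\nu-\beta-\gamma}|\Omega|^{1/p'+1/q}$ to stay bounded.
\end{proof}

\begin{theorem}\label{HY}
Let $m\ge3$ and $1\le p,q\le\infty$. A transform $T$ of order $\nu\ge0$ satisfies $\|Tf\|_q\le C\|f\|_p$ for all $f\in\cS$ if and only if
\[
q=p',\qquad p\le2,\qquad \nu\le\frac{m-2}{p'} .
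\]
\end{theorem}

\begin{proof}
Lemma \ref{necessary} gives the first and the third condition. In particular $\nu\le m-2$, so $\omega_0\ne0$. By \eqref{factor}, $Tf=\omega_0\cF f$ for radial $f$. For $f=e^{-(1+I\tau)|\ux|^2/2}$ the norm $\|f\|_p$ does not depend on $\tau$, while $\|\cF f\|_{p'}$ is comparable to $\tau^{m/p'-m/2}$ as $\tau\to\infty$. Hence $p\le2$.

For $T=\cF_+$ the conditions leave only $p=q=2$, so it remains to prove sufficiency for $T=\cF^\nu_{\delta,a}$. Consider $\cF^\zeta_{\delta,a}$ in the strip $0\le\re\zeta\le\lambda$. By \eqref{G}, its kernel is holomorphic in $\zeta$ and is $O(e^{2|\im\zeta|})$, locally uniformly in $(\ux,\uy)$. On the line $\re\zeta=0$, Lemma \ref{Glemma}(a) shows that the norm from $L_1$ to $L_\infty$ is $O(e^{2|\im\zeta|})$. On the line $\re\zeta=\lambda$ the operator is unitary on $L_2$, by \eqref{omega} and \eqref{rho}. Stein's interpolation theorem \cite[Ch.~V, \S4]{SW}, applied on arbitrarily large balls, gives the inequality when $1/p'=\nu/(m-2)$. Since $\nu\le\lambda$, the eigenvalues of $T$ are bounded, so $T$ is also bounded on $L_2$. The Riesz-Thorin theorem gives the remaining exponents.
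\end{proof}

Thus the Hausdorff-Young inequality fails for $\cF_\pm$ whenever $p<2$. The last theorem says exactly which power weights repair it. For the classical Fourier transform, \eqref{weighted} is Pitt's inequality, and it holds precisely under the conditions \eqref{classical} below, see \cite{BH}. For $\cF_\pm$ the case $p=q=2$ is known \cite{LF}.

\begin{theorem}\label{Pitt}
Let $m\ge3$ and $1<p\le q<\infty$. Then $T=\cF_\pm$ satisfies \eqref{weighted} if and only if
\begin{equation}\label{classical}
0\le\beta<\frac m{p'},\qquad 0\le\gamma<\frac mq,\qquad \beta-\gamma=m\Bigl(\frac1{p'}-\frac1q\Bigr)
\end{equation}
and
\begin{equation}\label{extra}
\beta+\gamma\ge(m-2)\Bigl(\frac1p-\frac1q\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $T=\cF_+$. By Proposition \ref{multiplier}, $T^*f=(Tf^c)^c$. By duality, \eqref{weighted} therefore holds for $(p,q,\beta,\gamma)$ if and only if it holds for $(q',p',\gamma,\beta)$.

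\emph{Necessity.} Lemma \ref{necessary} gives \eqref{extra} and the equality in \eqref{classical}. Since $Tf$ is continuous and $Tf(0)=\cF f(0)$, we need $\gamma<m/q$, and then $\beta<m/p'$. Now let $\varphi\ge0$ be a nonzero smooth radial function supported in $|\ux|\le1/2$, so that $\cF\varphi>0$ for $|\uy|\le2$. As $\Delta_{\ux}K_+=-|\uy|^2K_+$, the mean value theorem for the Helmholtz equation gives
\[
T[\varphi(\cdot-\ux_0)](\uy)=K_+(\ux_0,\uy)\,\cF\varphi(\uy),
\]
an identity that goes back to \cite{DX}. By \eqref{sector}, the left-hand side of \eqref{weighted} stays bounded below for these functions as $|\ux_0|\to\infty$. Hence $\beta\ge0$, and by duality $\gamma\ge0$.

\emph{Reduction to two cases.} Put $X=1/p'$, $Y=1/q$ and $\kappa=mX-\beta=mY-\gamma$. Then $0<\kappa\le m/2$. Inequality \eqref{weighted} says that the operator $F\mapsto|\uy|^\kappa T[|\ux|^{\kappa-m}F]$ is bounded from $L_p$ to $L_q$, both taken with respect to the measure $|\ux|^{-m}dV$. For fixed $\kappa$, our hypotheses describe the trapezoid
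\[
X\ge\frac\kappa m,\qquad Y\ge\frac\kappa m,\qquad \frac{\kappa+\lambda}{m-1}\le X+Y\le1 .
\]
By the Riesz-Thorin theorem it suffices to treat its vertices, and by duality only those with $X=\kappa/m$, that is, $\beta=0$. For $\kappa=m/2$ the trapezoid is a single point, where the claim is the unitarity of $T$. We are left with $\beta=0$, $1<p<2$, and either
\[
\text{(i)}\quad q=p\qquad\text{or}\qquad\text{(ii)}\quad\frac{m-1}{q}=\lambda+\frac1{p'} .
\]
In both cases we use that, by \eqref{simple},
\begin{equation}\label{Phi}
|Tf(\uy)|\le\Phi(\uy/|\uy|):=C\int_{\mR^m}(\sin\theta)^{-\lambda}|f(\ux)|\,dV(\ux),\qquad f\in L_1 .
\end{equation}
The definitions of $T$ on $L_1$ and on $L_2$ agree on the intersection, as one sees by approximating in both norms.

\emph{Case} (i). We adapt Paley's argument. Consider $f\mapsto|\uy|^mTf$, with the measure $|\uy|^{-2m}dV$ on the target. This map is an isometry on $L_2$. By \eqref{Phi}, the set where $|\uy|^m|Tf|>\tau$ has measure at most
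\[
\frac1{m\tau}\int_{\mS^{m-1}}\Phi\le\frac{C\|f\|_1}{\tau}.
\]
The Marcinkiewicz theorem gives $\int|\uy|^{m(p-2)}|Tf|^p\,dV\le C\|f\|_p^p$, which is the claim.

\emph{Case} (ii). Let $q_0=(m-1)/\lambda>2$. The function $(\sin\theta)^{-\lambda}$ belongs to weak $L_{q_0}$ on the sphere. This space is normable, so \eqref{Phi} and Minkowski's inequality show that $T$ maps $L_1$ to weak $L_{q_0}$ on the ball $|\uy|\le2$. Interpolate with the $L_2$ bound, using the off-diagonal Marcinkiewicz theorem \cite[Appendix B]{S70}. The resulting exponents are exactly those in (ii), and $q>2$. After a dilation we obtain, for all integers $n$,
\begin{equation}\label{local}
\Bigl(\int_{2^n\le|\uy|\le2^{n+1}}|\uy|^{-\gamma q}|Tf|^q\,dV\Bigr)^{1/q}\le C\|f\|_p .
\end{equation}
Take a radial $\chi\in C_c^\infty(\mR^m\setminus\{0\})$ equal to $1$ for $1\le|\uy|\le2$, and put $f_n=\cF^{-1}[\chi(2^{-n}\cdot)\cF f]$. By \eqref{factor}, $Tf=Tf_n$ on the $n$th annulus, so we may replace $f$ by $f_n$ on the right of \eqref{local}. Since $p\le2\le q$, summation over $n$ gives
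\[
\bigl\||\uy|^{-\gamma}Tf\bigr\|_q\le C\Bigl(\sum_n\|f_n\|_p^2\Bigr)^{1/2}\le C\Bigl\|\Bigl(\sum_n|f_n|^2\Bigr)^{1/2}\Bigr\|_p\le C\|f\|_p .
\]
The last two steps are Minkowski's inequality and the Littlewood-Paley inequality \cite[Ch.~IV]{S70}.
\end{proof}

\begin{remark}
For $p=q$ condition \eqref{extra} is automatic, so $\cF_\pm$ satisfies the same inequalities as the classical transform. For $q=p'$ it demands $\beta=\gamma\ge\lambda(2/p-1)$. We have not determined the best constants, nor the weighted range for the other transforms $\cF^\nu_{\delta,a}$.
\end{remark}

\end{document}
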